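\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\g}{{\mathfrak g}}
\newcommand{\1}{{\mathbf 1}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\hat}{\widehat}
\newcommand{\pmat}[1]{\begin{pmatrix}#1\end{pmatrix}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
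\newtheorem{examples}[theorem]{Examples}

\begin{document}

\title{Lie group extensions from finitely generated modules
over continuous inverse algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a Lie group $G$ act smoothly on a continuous inverse algebra $A$.
Neeb proved that the semilinear automorphisms of a finitely generated
projective $A$-module $E$ form a Lie group extension of the stabilizer of
its isomorphism class. We remove the projectivity assumption. If $A$ is a
separable locally $m$-convex Fr\'echet algebra and $G$ is
finite-dimensional, the conclusion holds for every finitely generated
Hausdorff module. If $G$ is locally exponential or a diffeomorphism group and
preserves the class of $E$, it holds precisely when $E$ has a connection. For
finitely presented modules this criterion applies to all Lie groups.
Counterexamples delimit these results. One of them yields a non-regular
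Fr\'echet--Lie group, and a Fr\'echet--Lie group with no exponential
function.\\
{\sl AMS Classification:} 22E65, 46H25, 58B34
\end{abstract}

\section*{Introduction}

The automorphisms of a vector bundle over a compact manifold $M$ form a Lie
group, which extends an open subgroup of $\Diff(M)$ by the gauge group
(\cite{ACM89}). In \cite{Ne08}, Neeb proved a non-commutative form of this
fact. Let $A$ be a {\it continuous inverse algebra} (CIA), that is, a unital
locally convex algebra with open unit group and continuous inversion. Let a Lie
group $G$ act smoothly on $A$ by automorphisms, and let $E$ be a right
$A$-module. A linear map $\phi\colon E\to E$ is {\it $g$-semilinear} if
$\phi(sa)=\phi(s)(g.a)$. The pairs $(\phi,g)$ with $\phi$ bijective and
$g$-semilinear form a group $\hat G$. With $G_E$ denoting its image in $G$, we
have the exact sequence
\begin{equation}\label{eq:ext}
\1\to\GL_A(E)\to\hat G\to G_E\to\1 .
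\end{equation}
For finitely generated {\it projective} $E$, the main theorem of \cite{Ne08}
(Theorem~3.3, together with Propositions~3.1 and 3.4(a)) gives the following
property.
\begin{description}
\item[(L)] $G_E$ is open, and $\hat G$ has a Lie group structure for which
\eqref{eq:ext} is a Lie group extension and the action on $E$ is smooth.
\end{description}
The geometric theorem has also been carried over to infinite-dimensional
structure groups (\cite{Wo06}) and to non-compact bases (\cite{Sch13}), and it
has been related to groupoids (\cite{AS18}). All these results rest on local
triviality or on an idempotent.

In this paper, $E$ is any quotient $A^n/N$ by a closed submodule. We show that
$\GL_A(E)$ is always a Lie group (Proposition~\ref{prop:end}). Two conditions
are plainly necessary for (L):
\begin{description}
\item[(O)] $G_E$ is open in $G$.
\item[(C)] $E$ has a {\it connection}: a continuous bilinear map
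$(x,s)\mapsto\nabla_xs$ from $\g\times E$ to $E$, where $\g$ is the Lie algebra
of $G$, such that $\nabla_x(sa)=(\nabla_xs)a+s(x.a)$.
\end{description}
Condition (O) only says that each element near $\1$ has some lift. It says
nothing about the dependence of the lift on the element.

Our main result (Theorem~\ref{thm:main}) concerns separable locally $m$-convex
Fr\'echet CIAs, such as $C^\infty(M)$, the smooth quantum tori and the
separable Banach algebras. For every $E$ as above, it asserts that
\[
\text{(L)}\iff\text{(O)}\qquad\text{if }\dim G<\infty .
\]
In this range the word ``projective'' can thus be deleted from
\cite[Thm.~3.3]{Ne08}. If $G_E$ is given its canonical Lie group structure,
then \eqref{eq:ext} is even a Lie group extension without assuming (O)
(Corollary~\ref{cor:all}). For a class of infinite-dimensional groups which
contains $\Diff(M)$ and all locally exponential Lie groups, the same theorem
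gives
\[
\text{(L)}\iff\text{(O) and (C)} .
\]
Two further results apply to all Lie groups $G$. For finitely presented modules
over locally $m$-convex Fr\'echet CIAs, (L) is equivalent to (C) alone
(Theorem~\ref{thm:fp}). Over an arbitrary CIA, (L) holds whenever $E$ is a
direct summand of an equivariant module (Corollary~\ref{cor:summand}). The
latter statement contains Neeb's theorem.

One would like (O) to imply (L) for all $A$ and $G$. In Section~\ref{sec:5} we
show that this is false: it fails for $G=\R$ with a non-separable algebra, and
for a Hilbert space $G$ with a separable Banach algebra. We also show that
neither finite presentation nor local $m$-convexity can be omitted from
Theorem~\ref{thm:fp}. The last point is tied to Milnor's question whether Lie
groups with complete model spaces are regular (\cite{Mil84},
\cite[Problems~II.1, II.2]{Ne06}). Han and Saluta \cite{HS26} recently answered
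it in the negative, using Golod's nil algebras with their finest locally convex
topology, which is not metrizable. Building on their idea, we obtain
{\it Fr\'echet}--Lie groups which are not regular, or have no exponential
function (Theorem~\ref{thm:frechet}). We know of no earlier Fr\'echet examples.
We have not decided whether Theorem~\ref{thm:main} itself needs local
$m$-convexity, nor whether its part (b) holds for all Lie groups.

For Banach algebras, groups of semilinear automorphisms can be treated as
algebraic groups in the sense of Harris and Kaup (\cite{HK77}). In the
Fr\'echet case there is no ambient Banach--Lie group, and we differentiate the
lifts directly, modulo the stabilizer algebra of $N$. The method is an escape
argument of the kind familiar from Hilbert's fifth problem (\cite{Gle52}),
followed by a product formula as in the closed subgroup theorem.

\subsection*{Preliminaries and notation}

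We put $I=[0,1]$ and $\T=\R/\Z$, and $\K$ is $\R$ or $\C$. Locally convex
spaces are Hausdorff, and products in algebras and modules are jointly
continuous. For calculus and Lie groups we follow \cite{Ne06}. A {\it Lie group
extension} is an exact sequence of Lie groups which is a smooth locally trivial
principal bundle. The left logarithmic derivative of a curve $c$ in $G$ is
written $\delta(c)$. We let $G$ and $\g$ act entrywise on matrices over $A$, so
that $\frac{d}{dt}(c.a)=c.(\delta(c).a)$. An algebra is {\it locally
$m$-convex} if submultiplicative seminorms define its topology. We use the
following standard facts.
\begin{description}
\item[(F1)] If $A$ is a CIA, then so are $M_n(A)$ and $C^\infty(\T,A)$, and
$A^\times$ is a Lie group. For $a$ in some $0$-neighborhood,
$(\1-a)^{-1}=\sum_{k\ge0}a^k$ (\cite{Gl02}).
\item[(F2)] Let $R$ be a unital locally $m$-convex Fr\'echet algebra and let
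$a\colon I\to R$ be piecewise continuous. Then $u'=ua$, $u(0)=\1$, has a unique
solution, given by the series of iterated integrals. It has values in
$R^\times$ and depends continuously on $a$ with respect to uniform convergence
(cf.\ \cite{GN12}).
\item[(F3)] A continuous linear surjection of Fr\'echet spaces has a
continuous, possibly non-linear, right inverse (Bartle--Graves, Michael;
\cite[Ch.~II, \S7]{BP75}).
\item[(F4)] A continuous surjective homomorphism of Polish groups is open
(\cite[\S1.2]{BK96}).
\end{description}

\section{Finitely generated modules and their endomorphisms}\label{sec:1}

In this section $A$ is any CIA. By a {\it finitely generated module} we always
mean a non-zero quotient $E=A^n/N$, with $N$ a closed submodule, carrying the
quotient topology. It is {\it finitely presented} if $N$ is algebraically
finitely generated. We write $\pi\colon A^n\to E$,
$\pi(v)=\sum_ie_iv_i$, for the quotient map.

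A module map or semilinear map from $E$ to a topological module is continuous,
because its composition with $\pi$ is. The same holds for an operator satisfying
the Leibniz rule in (C). In particular, the topology of $E$ is independent of
the presentation. We put
\[
R:=M_n(A),\qquad B:=\{u\in R: uN\subseteq N\}.
\]
The map $\phi\mapsto(\phi(e_i))_i$ identifies $\End_A(E)$ with a closed
subspace of $E^n$. The resulting topology is that of pointwise convergence.

\begin{proposition}\label{prop:end}
The algebras $B$ and $\End_A(E)$ are CIAs. In particular, $\GL_A(E)$ is a Lie
group.
\end{proposition}

\begin{proof}
Since $B$ is a closed unital subalgebra of $R$, the series in (F1) shows that
its elements near $\1$ have their inverses in $B$. Hence $B$ is a CIA.

Applying $\pi$ to the columns gives an open surjection $R\to E^n$, under which
$B$ is the full preimage of $\End_A(E)$. It therefore restricts to a continuous
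open surjective algebra homomorphism $B\to\End_A(E)$. So the product of
$\End_A(E)$ is continuous, and the image of $B^\times$ is an open
$\1$-neighborhood of units on which inversion is continuous. Translation by
units completes the proof.
\end{proof}

\begin{definition}
Let $X$ be a manifold, $g\colon X\to G$ a smooth map, and $\phi_y$ a
$g(y)$-semilinear endomorphism of $E$ for each $y\in X$. We call $(\phi_y)$ a
{\it smooth family over $g$} if $(y,s)\mapsto\phi_y(s)$ is smooth on
$X\times E$. Composites of smooth families are smooth families.
\end{definition}

\begin{lemma}\label{lem:family}
The family $(\phi_y)$ is smooth if and only if the maps $y\mapsto\phi_y(e_i)$
are smooth. In particular, the smooth families over the constant map $\1$ are
the smooth maps $X\to\End_A(E)$.
\end{lemma}

\begin{proof}
If these maps are smooth, then so is
$(y,v)\mapsto\phi_y(\pi(v))=\sum_i\phi_y(e_i)(g(y).v_i)$. As $\pi$ is linear
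and surjective, all iterated directional derivatives of
$(y,s)\mapsto\phi_y(s)$ exist. They are continuous because $\pi$ is open. The
converse is trivial.
\end{proof}

The group $R^\times\rtimes G$ acts on $A^n$ by $(u,g)v=u(g.v)$. The stabilizer
\[
\Gamma:=\{(u,g)\in R^\times\rtimes G: u(g.N)=N\}
\]
is a closed subgroup, and each $(u,g)\in\Gamma$ induces a $g$-semilinear
automorphism of $E$. Fitting's stabilization trick gives a converse.

\begin{lemma}\label{lem:double}
The presentation of $E$ can be chosen so that $\Gamma\to G_E$ is surjective.
\end{lemma}

\begin{proof}
We claim that $(\pi,0)\colon A^{2n}\to E$ is such a presentation. For
$(\phi,g)\in\hat G$, the map $\pi'(v):=\phi(\pi(g^{-1}.v))$ is an $A$-linear
surjection with kernel $g.N$. Choose $a,b\in M_n(A)$ with $\pi'=\pi a$ and
$\pi=\pi'b$. Then
\[
u:=\pmat{\1&a\\0&\1}\pmat{\1&0\\-b&\1}\pmat{0&\1\\ \1&0}
\]
satisfies $(\pi,0)u=(\pi',0)$. Hence $u$ maps $g.(N\oplus A^n)$ onto
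$N\oplus A^n$.
\end{proof}

\section{The Lie group structure and its Lie algebra}\label{sec:2}

We now reduce (L) to a local statement, still for arbitrary $A$ and $G$. Let
$\hat\g$ be the Lie algebra of all pairs $(D,x)\in\End_\K(E)\times\g$ with
$D(sa)=D(s)a+s(x.a)$.

\begin{theorem}\label{thm:local}
For a finitely generated module $E$, property {\rm(L)} holds if and only if there
is a smooth family of $g$-semilinear endomorphisms $\sigma(g)$, defined for $g$
in an open $\1$-neighborhood $U\subseteq G$, with $\sigma(\1)=\id_E$. In this
case the Lie group structure in {\rm(L)} is unique, its Lie algebra is $\hat\g$,
and {\rm(C)} holds.
\end{theorem}

\begin{proof}
If (L) holds, a smooth local section of \eqref{eq:ext} through $\1$ is such a
family.

Conversely, let $\sigma$ be given. Then $b(g):=\sigma(g)\sigma(g^{-1})$ defines
a smooth map into $\End_A(E)$ near $\1$, with $b(\1)=\id_E$. By
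Proposition~\ref{prop:end}, we may assume that $U=U^{-1}$ and that $b(g)$ is
invertible for $g\in U$. Then $\sigma(g)$ is bijective, and the inverses
$\sigma(g)^{-1}=\sigma(g^{-1})b(g)^{-1}$ form a smooth family. In particular,
$G_E$ is open.

For $(\phi,h)\in\hat G$, put $\tau(g):=\phi\,\sigma(h^{-1}g)$, $g\in hU$. Both
$\tau(g)$ and $\tau(g)^{-1}$ are smooth families, and
\[
hU\times\GL_A(E)\to\hat G,\qquad (g,b)\mapsto(\tau(g)b,g),
\]
is a bijection onto the part of $\hat G$ over $hU$. A map
$y\mapsto(\phi_y,g(y))$ has the coordinates $g(y)$ and
$\tau(g(y))^{-1}\phi_y$. By Lemma~\ref{lem:family}, it is smooth in these
coordinates if and only if
\begin{equation}\label{eq:crit}
g\text{ is smooth and }(\phi_y)\text{ is a smooth family over }g .
\end{equation}
This condition does not involve $\tau$. So the trivializations are compatible,
and $\hat G$ becomes a principal $\GL_A(E)$-bundle over $G_E$. By
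\eqref{eq:crit}, the multiplication and the action on $E$ are smooth. So is the
inversion, since $(\tau(g)b)^{-1}=b^{-1}\tau(g)^{-1}$. This proves (L).

Any structure as in (L) has local sections $\tau$ for which $\tau$ and
$\tau^{-1}$ are smooth families. The smooth maps into $\hat G$ are thus again
described by \eqref{eq:crit}, which gives uniqueness.

Differentiating $\sigma(g)s$ at $g=\1$ gives a connection $\nabla$. The derived
representation on $E$ and the projection to $\g$ define a homomorphism from the
Lie algebra of $\hat G$ to $\hat\g$. In the trivialization given by $\sigma$ it
reads $(x,b)\mapsto(\nabla_x+b,x)$, so it is bijective.
\end{proof}

An {\it equivariant module} is a locally convex right $A$-module $F$, not
necessarily finitely generated, with a smooth linear $G$-action such that
$g.(fa)=(g.f)(g.a)$.

\begin{corollary}\label{cor:summand}
If the finitely generated module $E$ is, as a topological $A$-module, a direct
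summand of an equivariant module, then {\rm(L)} holds.
\end{corollary}

\begin{proof}
Let $i\colon E\to F$ and $j\colon F\to E$ be continuous module maps with
$ji=\id_E$, and put $\sigma(g)s:=j(g.i(s))$.
\end{proof}

For $F=A^n$ this is Neeb's theorem, and by uniqueness the Lie group structure
agrees with his. One may equally take $F=(A/J)^n$ for a closed $G$-invariant
right ideal $J$.

\section{Connections and parallel transport}\label{sec:3}

In this section $A$ is a locally $m$-convex Fr\'echet CIA and $G$ is any Lie
group. Suppose that $\nabla$ is a connection on $E=A^n/N$. By (F3) there is a
continuous map $\theta\colon\g\to R$ such that $\pi$ sends the $i$-th column of
$\theta(x)$ to $\nabla_xe_i$. Then
\begin{equation}\label{eq:theta}
\nabla_x\pi(v)=\pi(\theta(x)v+x.v),\quad\text{so that}\quad
\theta(x)v+x.v\in N\ \text{ for }v\in N .
\end{equation}
For a continuous piecewise smooth curve $c\colon I\to G$ with $c(0)=\1$, let
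$u_c\colon I\to R^\times$ be the solution of
\[
u'=u\cdot\big(c.\theta(\delta(c))\big),\qquad u(0)=\1 .
\]
The curve $(u_c,c)$ is the parallel transport on $A^n$. It need not preserve
$N$ (Example~\ref{ex:flat}). When it does, it induces a smooth family on $E$,
although $\theta$ is merely continuous.

\begin{proposition}\label{prop:transport}
If $(u_c,c)$ has values in $\Gamma$ for every smooth curve $c$ starting in
$\1$, then {\rm(L)} holds.
\end{proposition}

\begin{proof}
Identify an open $\1$-neighborhood $U$ of $G$ with a convex $0$-neighborhood in
$\g$, with $\1$ corresponding to $0$, and put $c_g(t):=tg$. Let $P(g,t)$ be the
automorphism of $E$ induced by $(u_{c_g}(t),c_g(t))$, and let
$L(g,t):=\nabla_{\delta(c_g)(t)}$. We call such an operator-valued function
$C^k$ if the associated map $U\times I\times E\to E$ is $C^k$. Then $L$ is
smooth. By (F2) and the openness of $\pi$, both $P$ and $P^{-1}$ are $C^0$.

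From \eqref{eq:theta} we get, pointwise on $E$,
\[
\partial_tP=PL,\qquad \partial_tP^{-1}=-LP^{-1}.
\]
Integrating the derivative of $P(g',\cdot)P(g,\cdot)^{-1}$ gives Duhamel's
formula
\[
P(g',t)-P(g,t)=\int_0^tP(g',r)\big(L(g',r)-L(g,r)\big)P(g,r)^{-1}P(g,t)\,dr .
\]
It shows that the derivatives with respect to $g$ in a direction $y\in\g$
exist, and that
\begin{align*}
\partial_yP(g,t)&=\int_0^tP(g,r)\,\partial_yL(g,r)\,P(g,r)^{-1}P(g,t)\,dr,\\
\partial_yP^{-1}&=-P^{-1}(\partial_yP)P^{-1}.
\end{align*}
The integrals exist because $E$ is a Fr\'echet space. If $P$ and $P^{-1}$ are
$C^k$, these formulas and linearity in the $E$-variable show that all their
partial derivatives are $C^k$. By induction, $P$ is smooth. Since
$L(\1,t)=0$, we have $P(\1,1)=\id_E$. So Theorem~\ref{thm:local} applies to
$\sigma(g):=P(g,1)$.
\end{proof}

The next proof adapts the classical argument by which a finitely generated
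singular foliation is invariant under the flows of its vector fields (cf.\
\cite{LLR24}).

\begin{theorem}\label{thm:fp}
Let a Lie group $G$ act smoothly on a locally $m$-convex Fr\'echet CIA $A$. A
finitely presented module $E$ satisfies {\rm(L)} if and only if it has a
connection.
\end{theorem}

\begin{proof}
Necessity is part of Theorem~\ref{thm:local}. For sufficiency write $N=fA^m$
with an $n\times m$-matrix $f$. By \eqref{eq:theta} and (F3), applied to
$f\colon A^m\to N$, there is a continuous map $\lambda\colon\g\to M_m(A)$ with
$\theta(x)f+x.f=f\lambda(x)$. For a smooth curve $c$ starting in $\1$, the matrix
$y:=u_c\cdot(c.f)$ therefore satisfies
\[
y'=y\cdot\big(c.\lambda(\delta(c))\big),\qquad y(0)=f .
\]
Let $z\colon I\to\GL_m(A)$ solve the same equation with $z(0)=\1$. Then
$yz^{-1}$ is constant, so $y=fz$. Hence $u_c(c.N)=yA^m=N$, and
Proposition~\ref{prop:transport} applies.
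\end{proof}

\begin{corollary}
In this situation, {\rm(L)} holds if $\dim G<\infty$ and the algebraic group
$\Ext^1_A(E,E)$ of self-extensions vanishes.
\end{corollary}

\begin{proof}
For $x\in\g$, the rule $(s,s')a:=(sa,s'a+s(x.a))$ makes $E\oplus E$ an
extension of $E$ by $E$. A splitting has the form $s\mapsto(s,Ds)$ with
$(D,x)\in\hat\g$. Lifting a basis of $\g$ in this way gives a connection.
\end{proof}

\section{Automatic smoothness}\label{sec:4}

In this section $A$ is a separable locally $m$-convex Fr\'echet CIA, and
$E=A^n/N$ is presented as in Lemma~\ref{lem:double}. The essential case is that
of a one-parameter group.

\begin{proposition}\label{prop:key}
Let $(\alpha_t)$ be a smooth action of $G=\R$ on $A$, with generator
$\partial$, for which $\Gamma\to\R$ is surjective.
\begin{description}
\item[\rm(1)] There is a $\theta\in R$ with $\theta v+\partial v\in N$ for all
$v\in N$.
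\item[\rm(2)] For every such $\theta$, the solution of
$u'(t)=u(t)\alpha_t(\theta)$, $u(0)=\1$, satisfies $(u(t),t)\in\Gamma$ for all
$t\in\R$.
\end{description}
\end{proposition}

\begin{proof}
The group $\Gamma$ is closed in the Polish group $R^\times\rtimes\R$. By (F4)
its projection to $\R$ is open. We can therefore choose $(w_t,t)\in\Gamma$,
$t\ge0$, with $w_0=\1$ and $w_t\to\1$ for $t\to0$. The closed subspaces
$H_t:=\{u\in R: u\,\alpha_t(N)\subseteq N\}$ satisfy
\begin{equation}\label{eq:H}
H_t=Bw_t,\qquad H_s\,\alpha_s(H_t)\subseteq H_{s+t}.
\end{equation}
Write $[u]$ for the class of $u$ in the Fr\'echet space $R/B$, and put
\[
d_t:=[\1-w_t^{-1}]=-[w_t^{-1}].
\]
We shall find $[\theta]$ as a limit of the quotients $d_t/t$.

Fix a continuous submultiplicative seminorm $p$ on $R$, with quotient seminorm
$\bar p$ on $R/B$. For $t>0$ put $m_t:=\bar p(d_t)+t$, so that $m_t\to0$ for
$t\to0$. Let $\eps(r)$ be the supremum of the numbers
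\[
p(w_s-\1),\quad p(w_s^{-1}-\1),\quad t^{-1}p(\alpha_t(w_s)-w_s)
\qquad(0\le s\le r,\ 0<t\le r).
\]
Since $\alpha_t(w_s)-w_s=\int_0^t\alpha_\tau\partial(w_s-\1)\,d\tau$, we have
$\eps(r)\to0$ for $r\to0$. Choose $0<r_0\le\frac1{10}$ with $\eps(r_0)\le1$.

For $y\in H_s$ we have $yw_s^{-1}\in B$, and hence
$[y-\1]-d_s=[(y-\1)(\1-w_s^{-1})]$. Therefore
\begin{equation}\label{eq:compare}
\bar p\big([y-\1]-d_s\big)\le\eps(s)\,p(y-\1)\qquad(y\in H_s,\ 0<s\le r_0).
\end{equation}

\medskip\noindent
{\bf Step 1: Approximate additivity.} Put $\omega(r):=30\eps(r)+100r$. We claim
that, for $k\in\N$ and $t>0$,
\begin{equation}\label{eq:add}
\bar p(d_{kt}-kd_t)\le\rho\,\omega(\rho)\qquad\text{if }\rho:=km_t\le r_0 .
\end{equation}
Note that $kt\le\rho$, and write $\eps:=\eps(\rho)\le1$. Choose $b\in B$ with
$p(b-w_t^{-1})\le\bar p(d_t)+t/2$. Then $h:=bw_t\in H_t$, and
$\zeta:=h-\1=(b-w_t^{-1})w_t$ satisfies
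\[
p(\zeta)+t\le2m_t\le1 .
\]
For $0\le j<k$ put
\[
T_j:=w_{jt}^{-1}\,h\,\alpha_t(w_{jt}).
\]
By \eqref{eq:H}, $H_{jt}T_j=Bh\,\alpha_t(w_{jt})\subseteq H_{(j+1)t}$. Hence
$z:=T_0T_1\cdots T_{k-1}\in H_{kt}$. With $w=w_{jt}$ we have
\[
T_j-h=(w^{-1}\zeta w-\zeta)+w^{-1}h\,(\alpha_t(w)-w).
\]
Multiplication by $\1+a$ increases $p$ at most by the factor $1+p(a)$. So
\[
p(T_j-h)\le3\eps\,p(\zeta)+4\eps t\le8\eps m_t,\qquad p(T_j-\1)\le10m_t .
\]
Expanding the product $z$ and using $10\rho\le1$, we obtain
\begin{align*}
p(z-\1)&\le e^{10\rho}-1\le20\rho,\\
p(z-\1-k\zeta)&\le8\eps\rho+(e^{10\rho}-1-10\rho)\le8\eps\rho+100\rho^2 .
\end{align*}
Now \eqref{eq:compare}, applied to $z$ and to $h$, gives
\[
\bar p(d_{kt}-kd_t)\le\eps\,p(z-\1)+p(z-\1-k\zeta)+k\eps\,p(\zeta)
\le30\eps\rho+100\rho^2 .
\]
This is \eqref{eq:add}.

\medskip\noindent
{\bf Step 2: A Lipschitz bound.} Fix $0<r\le r_0$ with $\omega(r)\le\frac12$,
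and then $s_0>0$ with $m_s<r/4$ for $0<s\le s_0$. For $0<t\le s_0$ let
$k:=\lfloor r/m_t\rfloor$, so that $r/2\le km_t\le r$. By \eqref{eq:add},
\[
m_{kt}=\bar p(d_{kt})+kt\ge km_t-\tfrac12km_t\ge r/4 .
\]
This forces $kt>s_0$. With $K:=r/s_0$ we conclude that $m_t\le r/k\le Kt$.

\medskip\noindent
{\bf Step 3: Convergence.} If $s=kt\le\min(s_0,r_0/K)$, then \eqref{eq:add} and
Step~2 give
\[
\bar p(d_s/s-d_t/t)\le K\omega(Ks).
\]
The right side tends to $0$ with $s$. The elements $d_t$ do not depend on $p$,
and $p$ was arbitrary. So $d_t/t$ is a Cauchy sequence in $R/B$ along
$t=2^{-j}$. Let $\theta\in R$ be {\it any} representative of its limit.

\medskip\noindent
{\bf Step 4: Integration.} Let $u\colon\R\to R^\times$ solve the equation in
(2) for this $\theta$. Uniqueness of solutions gives
$u(s+t)=u(s)\alpha_s(u(t))$. Fix a dyadic rational $s>0$ and a seminorm $p$ as
above. Then $q:=\sup_{0\le\tau\le s}p\circ\alpha_\tau$ is again a continuous
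submultiplicative seminorm.

Let $t=2^{-j}\to0$. By Step~3 there are $b_t\in B$ with
$q(b_t-w_t^{-1}-t\theta)=o(t)$. Since $w_t\to\1$, the elements
$h_t:=b_tw_t\in H_t$ satisfy $q(h_t-\1-t\theta)=o(t)$, and therefore
$q(h_t-u(t))=o(t)$. For large $j$, the number $k:=s/t$ is an integer, and
\begin{align*}
z_t&:=h_t\,\alpha_t(h_t)\cdots\alpha_{(k-1)t}(h_t)\in H_s,\\
u(s)&\phantom{:}=u(t)\,\alpha_t(u(t))\cdots\alpha_{(k-1)t}(u(t)).
\end{align*}
Exchanging the factors one at a time, we find
\[
p(z_t-u(s))\le k\,o(t)\,(1+O(t))^k\to0 .
\]
As $p$ was arbitrary and $H_s$ is closed, $u(s)\in H_s$. By continuity this
holds for all $s\ge0$.

For small $s$, the element $u(s)w_s^{-1}\in B$ is close to $\1$. It therefore
lies in $B^\times$ (Proposition~\ref{prop:end}), so $(u(s),s)\in\Gamma$. Since
$s\mapsto(u(s),s)$ is a homomorphism, all its values lie in $\Gamma$.
Differentiating $u(s)\alpha_s(v)\in N$ at $s=0$, for $v\in N$, proves (1). Any
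two elements satisfying (1) differ by an element of $B$. So each of them
represents the limit in Step~3, and (2) follows.
\end{proof}

To pass from one-parameter groups to $G$, we approximate curves by polygons.

\begin{definition}
A {\it polygon} in $G$ is a continuous curve $c\colon I\to G$ with $c(0)=\1$
which, on each interval $[t_j,t_{j+1}]$ of some finite partition, has the form
$c(t)=c(t_j)\eta_j(t-t_j)$ with a smooth one-parameter group $\eta_j$. We say
that $G$ has the {\it polygon property} if, for each smooth curve $c$ starting
in $\1$, there are polygons $c_k$ with $c_k\to c$ and
$\delta(c_k)\to\delta(c)$ uniformly.
\end{definition}

Every locally exponential Lie group has this property, and hence so does every
Banach--Lie group. Indeed, the map $(t,h)\mapsto h^{-1}\log(c(t)^{-1}c(t+h))$
extends continuously to $h=0$ with value $\delta(c)(t)$, and we take its value at
$(j/k,1/k)$ as the generator of $\eta_j$, with $t_j=j/k$. The group $\Diff(M)$,
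$M$ compact, also has the polygon property. Here we approximate a time-dependent
vector field uniformly by step functions and use the continuous dependence of
its flow, with all derivatives, on the vector field.

\begin{theorem}\label{thm:main}
Let a Lie group $G$ act smoothly on a separable locally $m$-convex Fr\'echet CIA
$A$, and let $E$ be a finitely generated module for which $G_E$ is open.
\begin{description}
\item[\rm(a)] If $G$ has an exponential function, then $\hat\g\to\g$ is
surjective.
\item[\rm(b)] If $G$ has the polygon property, then {\rm(L)} holds if and only if
$E$ has a connection.
\item[\rm(c)] If $\dim G<\infty$, then {\rm(L)} holds.
\end{description}
\end{theorem}

\begin{proof}
Every smooth one-parameter group $\eta$ of $G$ lies in the open subgroup $G_E$.
By Lemma~\ref{lem:double}, Proposition~\ref{prop:key} thus applies to
$\alpha_t(a):=\eta(t).a$.

(a) Let $x=\eta'(0)$ and choose $\theta$ as in Proposition~\ref{prop:key}(1).
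Then $v\mapsto\theta v+x.v$ induces an operator $D$ on $E$ with
$(D,x)\in\hat\g$.

(b) Necessity is part of Theorem~\ref{thm:local}. Given a connection, we use the
notation of Section~\ref{sec:3}. If $c$ is a polygon, then on $[t_j,t_{j+1}]$
\[
(u_c(t),c(t))=(u_c(t_j),c(t_j))\cdot\big(u_j(t-t_j),\eta_j(t-t_j)\big),
\]
where $u_j$ is the solution in Proposition~\ref{prop:key}(2) for $\eta_j$ and
the element $\theta(\eta_j'(0))$. That element is admissible by
\eqref{eq:theta}. So $(u_c,c)$ has values in $\Gamma$.

Now let $c$ be smooth, with approximating polygons $c_k$. Then
$c_k.\theta(\delta(c_k))\to c.\theta(\delta(c))$ uniformly, and $u_{c_k}\to u_c$
by (F2). As $\Gamma$ is closed, $(u_c,c)$ has values in $\Gamma$.
Proposition~\ref{prop:transport} gives (L).

(c) By (a), we can lift a basis of $\g$ to $\hat\g$. This defines a connection,
and (b) applies.
\end{proof}

Every subgroup $H$ of a finite-dimensional Lie group $G$ has a canonical Lie
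group structure, possibly with uncountably many components. The inclusion into
$G$ is smooth, and the Lie algebra is $\{x\in\g:\exp(\R x)\subseteq H\}$
(\cite[Ch.~III, \S4.5]{Bou89}).

\begin{corollary}\label{cor:all}
Let $A$ be as in Theorem~{\rm\ref{thm:main}} and $\dim G<\infty$. For every
finitely generated module $E$, the group $\hat G$ is a Lie group extension of
$G_E$, with its canonical structure, by $\GL_A(E)$, and it acts smoothly on $E$.
If $E$ is finitely presented, the Lie algebra of $G_E$ is the image of
$\hat\g\to\g$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main}(c) to the Lie group $G_E$. This also shows that its
Lie algebra lies in the image of $\hat\g$. If $E$ is finitely presented and $x$
lifts to $\hat\g$, then Theorem~\ref{thm:fp}, applied to the action of $\R$
through $\exp(tx)$, gives $\exp(\R x)\subseteq G_E$.
\end{proof}

\section{Counterexamples}\label{sec:5}

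We first show that Theorem~\ref{thm:fp} needs finite presentation.

\begin{example}\label{ex:flat}
Let $G=\T$ act on $A=C^\infty(\T)$ by translations, and let $N$ be the closed
ideal of functions which are flat at $0$. Differentiation preserves $N$, so
$E=A/N$ has a connection. But $G_E$ preserves the annihilator $N$ of $E$, and is
therefore trivial.
\end{example}

The remaining examples are cyclic and finitely presented. They come from one
construction.

\begin{lemma}\label{lem:triangle}
Let $Q$ be a Fr\'echet CIA, $M$ a Fr\'echet left $Q$-module and
$0\ne m_0\in M$. Let $G$ act smoothly by automorphisms on $Q$, and smoothly and
linearly on $M$, with $g.(am)=(g.a)(g.m)$. Put
\[
A:=\pmat{Q&M\\0&\K},\qquad N:=\pmat{0&\K m_0\\0&\K},\qquad E:=A/N .
\]
Then $A$ is a Fr\'echet CIA, $E$ is finitely presented, and
\[
G_E=\{g\in G: g.m_0\in Q^\times m_0\}.
\]
Moreover, $E$ has a connection if and only if there is a continuous linear map
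$\beta\colon\g\to Q$ with $x.m_0=\beta(x)m_0$ for all $x\in\g$.
\end{lemma}

\begin{proof}
The inversion formula for triangular matrices shows that $A$ is a CIA, and $N$
is a two-dimensional right ideal.

A $g$-semilinear endomorphism of $E=Q\oplus M/\K m_0$ is induced by
$v\mapsto u(g.v)$ for some $u\in A$ with $u(g.N)\subseteq N$. The upper left
entry $a$ of $u$ then satisfies $a(g.m_0)\in\K m_0$. The endomorphism preserves
both summands and acts on $Q$ by $b\mapsto a(g.b)$. If it is bijective, then
$a\in Q^\times$, and so $g.m_0\in Q^\times m_0$. Conversely, $g.m_0=bm_0$ with
$b\in Q^\times$ gives $(\diag(b^{-1},1),g)\in\Gamma$.

For a connection, let $a(x)$ be the $Q$-component of $\nabla_x(\1+N)$. The
Leibniz rule, applied to the upper right corner of $N$, gives
$a(x)m_0+x.m_0=\mu(x)m_0$ with $\mu\colon\g\to\K$ continuous and linear. Put
$\beta:=\mu\1-a$. Conversely, given $\beta$, the maps
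$v\mapsto\diag(-\beta(x),0)v+x.v$ preserve $N$ and induce a connection.
\end{proof}

\begin{examples}
In both of the following cases $G_E=G$, but $E$ has no connection, so that (L)
fails.

(a) Let $Q=\ell^\infty(\N,\C)$, $M=\C^\N$ and $m_0=(1,1,\ldots)$. Let $G=\R$ act
trivially on $Q$, and on $M$ by multiplication with $(e^{ikt})_k$. This sequence
is a unit of $Q$ for each $t$, but its derivative $(ik)_k$ at $t=0$ is
unbounded. The algebra $A$ is locally $m$-convex, with the seminorms
$\|a\|_\infty+\max_{k\le j}|m_k|+|\lambda|$ in the three entries. Hence
Theorem~\ref{thm:main}(c) needs separability.

(b) Let $\K=\R$, and choose a continuous linear surjection $\ell^1\to\ell^2$. It
has no continuous linear right inverse, since $\ell^2$ does not embed into
$\ell^1$. Give both spaces the zero product, and let $Q=\R\1\oplus\ell^1$ act on
$M=\R\1\oplus\ell^2$ through the induced algebra homomorphism. Let $G=\ell^2$
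act trivially on $Q$, and on $M$ by multiplication with $\1+g$. For $m_0=\1$ we
have $g.m_0\in Q^\times m_0$ for all $g$, whereas $\beta$ would be a right
inverse. Here $A$ is a separable Banach algebra. Hence
Theorem~\ref{thm:main}(c) needs $\dim G<\infty$, and the connection in part (b)
of that theorem is not automatic.
\end{examples}

We turn to local $m$-convexity. Recall that in a regular Lie group every smooth
curve $I\to\g$ is a logarithmic derivative. The use of Golod's algebra below,
its uniform nilpotence on finite-dimensional subspaces, and the passage to a
loop group are taken from \cite{HS26}. What we add is a Fr\'echet completion
which is still a CIA and still misses the solution.

\begin{theorem}\label{thm:frechet}
There are a separable complex Fr\'echet CIA $S$ and an element
$\xi\in Q:=C^\infty(\T,S)$ such that $\gamma'=\xi\gamma$, $\gamma(0)=\1$, has no
solution $I\to S$. Moreover:
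\begin{description}
\item[\rm(1)] The Fr\'echet--Lie group $S^\times$ is not regular.
\item[\rm(2)] The Fr\'echet--Lie group $Q^\times\rtimes\R$, with $\R$ acting by
translations, has no exponential function. It is the group $\hat G$ of the free
$Q$-module of rank one.
\item[\rm(3)] There are a smooth action of $\R$ on a separable Fr\'echet CIA and
a finitely presented module which satisfies {\rm(C)} but not {\rm(O)}.
\end{description}
\end{theorem}

\begin{proof}
By Golod's theorem (\cite{Go64}; see also \cite[\S2]{HS26}), there is an
infinite-dimensional graded complex algebra $D=\bigoplus_{k\ge1}D_k$ which is
generated by the finite-dimensional space $D_1$ and in which every element is
nilpotent. Each $D_k$ is finite-dimensional and non-zero. Let
$\overline S:=\C\1\times\prod_kD_k$, with the product topology and the
multiplication of formal series.

\medskip\noindent
{\bf The curve.} For $\xi\in C^\infty(\T,D_1)$, the equation has a unique
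solution $\gamma\colon\R\to\overline S$. It is smooth, and its components are
the iterated integrals determined by $\gamma_0=\1$ and
$\gamma_k'=\xi\gamma_{k-1}$. Thus $\xi\mapsto\gamma_k(1)$ is a continuous
polynomial.

This polynomial is not zero. To see this, choose $x_1,\ldots,x_k\in D_1$ with
$x_1\cdots x_k\ne0$. Let $\chi_1,\ldots,\chi_k$ be bump functions of integral
$1$, supported in disjoint subintervals of $(0,1)$ ordered from right to left.
For $\xi=\sum_iz_i\chi_ix_i$, $z_i\in\C$, we get
$\gamma(1)=e^{z_1x_1}\cdots e^{z_kx_k}$. The coefficient of $z_1\cdots z_k$ in
$\gamma_k(1)$ is $x_1\cdots x_k$.

The zero set of each of these polynomials is therefore closed and nowhere dense.
By Baire's theorem we can fix $\xi$ with $\gamma_k(1)\ne0$ for all $k$.

\medskip\noindent
{\bf The algebra.} Fix a norm $|\cdot|$ on each $D_k$. By a {\it weighted norm}
we mean one of the form $p(a)=\sum_k\lambda_k|a_k|$ with $\lambda_k>0$. Every
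seminorm on $D$ is dominated by a weighted norm. Choose a weighted norm $p_0$
with $p_0(\gamma_k(1))\ge1$ for all $k\ge1$. We construct weighted norms
$p_1,p_2,\ldots$ such that
\begin{equation}\label{eq:norms}
p_j(ab)\le p_{j+1}(a)\,p_{j+1}(b),\qquad
p_j(a^m)\le\frac{p_{j+1}(a)^m}{m!}\quad(m\ge1).
\end{equation}
Given $p_j$, consider on $D\times D$ the function
\[
F(a,b):=p_j(ab)+\sum_{m\ge1}m!\,p_j(a^m).
\]
A finite-dimensional subspace of $D$ is covered by the zero sets of the
polynomials $a\mapsto a^m$. By Baire's theorem, one of these polynomials vanishes
on the whole subspace. So $F$ is continuous on finite-dimensional subspaces. In
countable dimension, this implies continuity for the finest locally convex
topology (\cite{KK63}). Hence there is a weighted norm $p_{j+1}$ such that
$F(a,b)\le1$ whenever $p_{j+1}(a),p_{j+1}(b)\le1$. Homogeneity gives
\eqref{eq:norms}.

Let $S_+$ consist of all $a\in\prod_kD_k$ with $p_j(a)<\infty$ for every $j$.
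This is a separable Fr\'echet space. By passing to the limit over truncations,
we see that \eqref{eq:norms} holds on $S_+$. So
$S:=\C\1\oplus S_+\subseteq\overline S$ is a Fr\'echet space with a continuous
product. For every $a\in S_+$, the series $\sum_{m\ge0}a^m$ converges to
$(\1-a)^{-1}$, and
\[
p_j\big((\1-a)^{-1}-\1\big)\le e^{p_{j+1}(a)}-1 .
\]
Thus $S^\times=\C^\times\1+S_+$ is open, and inversion is continuous at $\1$,
hence everywhere. So $S$ is a CIA. A solution in $S$ would coincide with
$\gamma$. But $\gamma(1)\notin S$, because $\sum_kp_0(\gamma_k(1))=\infty$.

\medskip
(1) If $y\colon I\to S^\times$ satisfied $y'=-y\xi$ and $y(0)=\1$, then $y^{-1}$
would be a solution in $S$.

(2) A smooth one-parameter group $(u(t),t)$ with derivative $(-\xi,1)$ at $0$
would satisfy $u'(t)=-u(t)\,\xi(\cdot+t)$. Then $y(t):=u(t)(0)$ would be a curve
as in (1).

(3) Apply Lemma~\ref{lem:triangle} to $Q$, $M:=C^\infty(\R,\overline S)$ and
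$m_0:=\gamma$, with $G=\R$ acting by translations. The equation
$\gamma'=\xi\gamma$ provides a connection. If $1\in G_E$, then
$\gamma(\cdot+1)=b\gamma$ for some $b\in Q$, and so $\gamma(1)=b(0)\in S$, which
is false. Hence $G_E$ is a proper subgroup of $\R$, and it is not open.
\end{proof}

\end{document}
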